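# Exact conditions for central limit theorems for integrated variance under Lévy jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrated variance of a process with arbitrary càdlàg volatility and arbitrary Lévy jumps, observed with time step $h$. We show that the threshold estimator satisfies the usual central limit theorem if and only if the squared jumps below the threshold add up to $o_P(\sqrt h)$. With a data-driven threshold, the theorem holds exactly when the Lévy measure satisfies $\varepsilon\sqrt{\log(1/\varepsilon)}\,\nu(|x|>\varepsilon)\to0$. This condition neither implies nor follows from finite variation. For jumps independent of the continuous part, we then treat every Blumenthal–Getoor index below 2. An efficient central limit theorem always holds after a deterministic centering. If $\nu$ is known only to lie between $\nu_0$ and $\nu_1$, some estimator satisfies it without centering if and only if $\nu_1-\nu_0$ obeys the same tail condition. Our impossibility results concern fixed models, and they also determine the attainable rates when the condition fails.

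## 1. Introduction

Models for asset prices commonly combine a Brownian semimartingale with a jump process. Much of high-frequency inference, including tests on the nature of the jumps, rests on separating the two. The standard tool is the threshold estimator of integrated variance [13], which discards large increments.

Cont and Mancini ([5], Theorem 3.5) proved a central limit theorem (CLT) for this estimator when the volatility is merely càdlàg and the jumps form a Lévy process. They use power thresholds and assume that the truncated second moment of the Lévy measure has exact order $\varepsilon^{2-\alpha}$. The estimator is then asymptotically normal for $\alpha<1$, and its normalized error diverges for $\alpha\ge1$. Related results appear in [8, 9, 14]. Data-driven thresholds of logarithmic type are studied in [4, 6]. For tails asymptotic to a power, [4] obtains a CLT when $\alpha<1$ and divergence when $\alpha>1$. For $\alpha>1$, efficient estimators are available when the small jumps are close to stable and the volatility has semimartingale-type regularity [3, 11].

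In the other direction, Jacod and Reiss [10] proved the lower rate $n^{-1/2}\vee(n\log n)^{-(2-r)/2}$ for $n$ observations and $r$-summable jumps. For general Itô semimartingales and $1<r<2$, Liu [12] raised it to $n^{-(2-r)/2}$. These are minimax bounds, in which the unfavourable model changes with $n$. They do not by themselves exclude a CLT in each fixed model, and they show no obstruction at $r=1$.

Here we remove all assumptions on the Lévy measure from the theorem of [5], and replace its dichotomy by a necessary and sufficient condition (Section 3). For jumps independent of the continuous part, we obtain a centered CLT throughout the range $\alpha<2$ (Section 4.1). We then determine the intervals of Lévy measures over which some estimator can do without the centering, and the rates attainable otherwise (Section 4.2).

In particular, the threshold CLT holds for some jumps of infinite variation, whereas no estimator is $\sqrt n$-consistent for all Lévy jumps of finite variation. The lower bounds use volatilities that are Hölder continuous of order below $1/2$. We make no optimality claim for smoother volatility.

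## 2. Definitions and notation

A *model* is a process on a filtered probability space of the form
$$X_t=x_0+X^0_t+L_t,\qquad X^0_t=\int_0^ta_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,T].$$
Here $a$ and $\sigma$ are adapted and càdlàg. Relative to the filtration, $W$ is a Brownian motion and $L$ is a Lévy process with
$$Ee^{izL_t}=e^{t\psi(z)},\qquad \psi(z)=\int\big(e^{izx}-1-izxI_{\{|x|\le1\}}\big)\nu(dx).$$
The Lévy measure $\nu$ is arbitrary. Its Blumenthal–Getoor (BG) index is $\alpha=\inf\{q\ge0:\int_{|x|\le1}|x|^q\nu(dx)<\infty\}$. We put
$$IV=\int_0^T\sigma_t^2dt,\qquad IQ=\int_0^T\sigma_t^4dt,\qquad \Sigma=\sup_{t<T}\sigma_t^2,$$
and assume throughout that $IV>0$ a.s. We also write
$$\bar\nu(\varepsilon)=\nu(|x|>\varepsilon),\qquad \eta^2(\varepsilon)=\int_{|x|\le\varepsilon}x^2\nu(dx),\qquad Q(\varepsilon)=\sum_{s\le T}(\Delta X_s)^2I_{\{|\Delta X_s|\le\varepsilon\}}.$$
Both $\eta^2(\varepsilon)$ and $\varepsilon^2\bar\nu(\varepsilon)$ tend to zero with $\varepsilon$.

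The process is observed at $t_i=ih$, where $h=T/n$, and $\Delta_iX=X_{t_i}-X_{t_{i-1}}$. Limits are taken as $n\to\infty$, and $C$ denotes a generic constant. For a level $u>0$, which is $\sqrt{r_h}$ in the notation of [5], let $y_i(u)=\Delta_iX\,I_{\{|\Delta_iX|\le u\}}$ and
$$\widehat{IV}(u)=\sum_iy_i(u)^2,\qquad \widehat{IQ}(u)=\frac1{3h}\sum_iy_i(u)^4,\qquad U(u)=\frac{\widehat{IV}(u)-IV}{\sqrt{2h\widehat{IQ}(u)}}.$$
Undefined statistics are set to zero.

Put $w_h=\sqrt{h\log n}$. A *rate* is a function $\rho_h\ge\sqrt h$ that is regularly varying at $0$ with index $\gamma\in(0,1/2]$. Define
$$\Lambda_\rho(\nu)=\limsup\frac{\eta^2(w_h)}{\rho_h},\qquad \Lambda(\nu)=\limsup\frac{\eta^2(w_h)}{\sqrt h}.$$
We have $\sqrt h\asymp w_h/\sqrt{\log(1/w_h)}$. Integration by parts gives $\eta^2(\varepsilon)\le2\int_0^\varepsilon x\bar\nu(x)dx$ and $\bar\nu(\varepsilon)\le C+2\int_\varepsilon^1x^{-3}\eta^2(x)dx$. Hence
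$$\Lambda(\nu)=0\iff \varepsilon\sqrt{\log(1/\varepsilon)}\;\bar\nu(\varepsilon)\to0\quad\text{as }\varepsilon\to0,\tag{1}$$
and $\Lambda(\nu)<\infty$ if and only if the same expression stays bounded.

Finally, let $x_i=\Delta_iX^0$ for $1\le i\le n$, and $RV=\sum_ix_i^2$. By [9], Theorems 5.4.2 and 3.4.1,
$$Z_h:=\frac{RV-IV}{\sqrt h}\xrightarrow{st}\sqrt{2IQ}\,\mathcal N,\qquad \frac1{3h}\sum_ix_i^4\xrightarrow{P}IQ.\tag{2}$$
Here $\xrightarrow{st}$ is stable convergence in law, and $\mathcal N$ is an independent standard normal variable.

The exponential martingale inequality bounds the probability of $\{|\int_{t_{i-1}}^{t_i}\sigma dW|>\sqrt{3s}\,w_h,\ \Sigma\le s\}$ by $2n^{-3/2}$. Applying it for each integer $s$ shows that
$$u_*:=4\big(\sqrt h\vee\max_i|x_i|\big)\quad\text{satisfies}\quad P\big(u_*\le8\sqrt{1+\Sigma}\,w_h\big)\to1.\tag{3}$$

## 3. Central limit theorem for the threshold estimator: exact conditions

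The first lemma compares the effect of the jumps on $\widehat{IV}$ with their quadratic variation. It holds uniformly in the level, so it applies to random levels. All proofs are in the Appendix.

**Lemma 3.1.** *Let $v=v_h\to0$ be deterministic, with $v^2/h\to\infty$. There are random variables*
$$R_h=O_P\big(h\bar\nu(v)\big)+o_P(\sqrt h),\qquad R_h'=O_P\big(h\eta^4(v)/v^2\big)$$
*such that, for small $h$:*

(i) *$\widehat{IV}(u)-RV\ge Q(v)-R_h-R_h'$ for all $u\ge u_*\vee4v$;*

(ii) *$|\widehat{IV}(u)-RV|+\sum_i(y_i(u)-x_i)^2\le CQ(v)+R_h$ for all $u\in[u_*,v/2]$.*

**Theorem 3.2.** *Let $u_h$ be deterministic and regularly varying at $0$ with positive index, and let $u_h/w_h\to\infty$. In every model the following are equivalent:*

(a) *$U(u_h)\to N(0,1)$ in law;*

(b) *$U(u_h)\xrightarrow{st}\mathcal N$;*

(c) *$Q(u_h)=o_P(\sqrt h)$;*

(d) *$\int_{|x|\le u_h}\big(1\wedge x^2/\sqrt h\big)\nu(dx)\to0$.*

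**Remark 3.3.** If $u_h^2\le\sqrt h$, condition (d) reads $\eta^2(u_h)=o(\sqrt h)$. Under Assumption A1 of [5], namely $\eta^2(\varepsilon)\asymp\varepsilon^{2-\alpha}$, and for $u_h^2=h^\beta$ with $0<\beta<1$, the CLT holds exactly when $\beta>1/(2-\alpha)$. This is the condition used in Section 4 of [5]. The weaker condition $\beta>1/(2-\alpha/2)$ printed in their Theorem 3.5 is not sufficient.

One data-driven level works whenever any level in Theorem 3.2 does. With $k=\lfloor\sqrt n\rfloor$, define
$$\widehat\Sigma=\max_{0\le j\le n-k}\frac1{kh}\sum_{i=j+1}^{j+k}y_i(h^{3/8})^2,\qquad \widehat K=\Big\lceil20\sqrt{1+\widehat\Sigma}\,\Big\rceil,\qquad \hat u=\widehat Kw_h.$$
The constant 20 has not been optimized.

**Proposition 3.4.** *In every model, $\widehat K=O_P(1)$ and $P(\hat u\ge2u_*)\to1$. If $\alpha<2$, then $\widehat{IQ}(\hat u)\xrightarrow{P}IQ$.*

**Theorem 3.5.** *In every model:*

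(a) *$U(\hat u)\to N(0,1)$ in law if and only if $\Lambda(\nu)=0$, and the convergence is then stable;*

(b) *for any rate $\rho$, we have $\widehat{IV}(\hat u)-IV=O_P(\rho_h)$ if and only if $\Lambda_\rho(\nu)<\infty$.*

**Example 3.6 (Infinite variation with a CLT).** Let $\nu(dx)=x^{-2}(\log(1/|x|))^{-b}dx$ on $0<|x|<1/2$. The jumps have infinite variation exactly when $b\le1$. By (1), the CLT holds exactly when $b>1/2$.

**Example 3.7 (Finite variation without a CLT).** Let $\nu$ give mass $k^{-2}e^{k^6}$ to the point $e^{-k^6}$, for each $k\ge1$. Then $\int|x|\nu(dx)=\sum k^{-2}<\infty$, but $\Lambda(\nu)=\infty$.

Without Assumption A1, asymptotic normality of the threshold estimator therefore does not characterize finite variation.

## 4. Jumps of any index below 2

This section uses the following assumption, which still allows $\sigma$ to depend on $W$ in any adapted way.

**Assumption I.** $L$ is independent of $(a,\sigma,W)$.

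### 4.1. A central limit theorem with deterministic centering

We apply Richardson extrapolation to the characteristic function estimator that [10] uses for Lévy processes. No local estimate of the volatility enters, so $\sigma$ needs no further regularity. Put
$$p=\lceil\log n\rceil,\qquad \lambda=\frac1{\sqrt h(\log n)^3},\qquad c_j=\frac{2(-1)^{j+1}}{j^2}\binom{2p}{p+j}\Big/\binom{2p}{p}.$$
With $\hat\phi(z)=n^{-1}\sum_{l=1}^ne^{iz\Delta_lX}$, define
$$\widetilde{IV}=-\frac{2n}{\lambda^2}\sum_{j=1}^pc_j\log|\hat\phi(j\lambda)|,\qquad b_h(\nu)=\frac{2T}{\lambda^2}\sum_{j=1}^pc_j\int(1-\cos j\lambda x)\,\nu(dx).$$

**Theorem 4.1.** *In every model with $\alpha<2$ that satisfies Assumption I,*
$$\frac{\widetilde{IV}-IV-b_h(\nu)}{\sqrt{2h\widehat{IQ}(\hat u)}}\xrightarrow{st}\mathcal N.$$

The estimator uses no information about $\nu$, and the centering does not involve $\sigma$. The centering therefore cancels when two periods of equal length are compared. A similar cancellation is used in [12] for semimartingale volatility.

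### 4.2. When the centering can be removed

Let $\nu_0\le\nu_1$ be Lévy measures, where $\nu_0$ has BG index below 2 and exponent $\psi_0$. Let $\mathcal M(\nu_0,\nu_1)$ be the class of models satisfying Assumption I and $\nu_0\le\nu\le\nu_1$. An *estimator* is any sequence $S_n$ of measurable functions of the observations. It may depend on $\nu_0$ and $\nu_1$.

For constant volatility, estimation with a known jump law is treated in [1]. We remove the known component $\nu_0$ from a smoothed threshold estimator by means of a deconvolution kernel [15]:
$$\mathcal K(x)=\frac1{2\pi}\int e^{izx-z^2/2-h\psi_0(z/\sqrt h)}dz,\qquad F_\tau(x)=\int_{-\tau}^\tau(y^2-1)\mathcal K(x-y)\,dy,$$
$$S_n^*=h\sum_iF_{\hat u/\sqrt h}\big(\Delta_iX/\sqrt h\big).$$

**Theorem 4.2.** *Let $\mu=\nu_1-\nu_0$, and let $\rho$ be a rate of index $\gamma$.*

(a) *If $\Lambda(\mu)=0$, then in every model of $\mathcal M(\nu_0,\nu_1)$,*
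$$\frac{S_n^*-IV}{\sqrt{2h\widehat{IQ}(\hat u)}}\xrightarrow{st}\mathcal N.$$
*If $\Lambda_\rho(\mu)<\infty$, then $S^*_n-IV=O_P(\rho_h)$ in every such model.*

(b) *Let $S_n$ be any estimator. If $\Lambda_\rho(\mu)>0$, there is a model in $\mathcal M(\nu_0,\nu_1)$ in which $(S_n-IV)/\rho_h$ does not converge in law. If $\Lambda_\rho(\mu)=\infty$, there is one in which it is not tight. The model does not depend on $n$. It can be chosen with $a=0$ and with $\sigma$ bounded, bounded away from zero, and Hölder continuous of any prescribed order $H\in(0,\gamma)$.*

Thus an estimator with a limit law at rate $\sqrt h$ throughout $\mathcal M(\nu_0,\nu_1)$ exists if and only if $\nu_1-\nu_0$ satisfies (1).

**Remark 4.3.** Take $\nu_0=0$. By Theorems 3.5 and 4.2(b), $\widehat{IV}(\hat u)$ satisfies a CLT in all models with $\nu\le\nu_1$ as soon as any estimator does. It also attains every rate that any estimator attains on this class. Assumption I is not needed for these conclusions. With $\nu_1$ as in Example 3.7, we see that no estimator is $\sqrt n$-consistent for all Lévy jumps of finite variation.

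**Remark 4.4.** Let $\nu_1$ satisfy Assumption A1 with $1\le\alpha<2$, and take $\nu_0=\nu_1/2$. Every measure in between satisfies A1 with the same $\alpha$. The error of $\widehat{IV}(\hat u)$ is $O_P((h\log n)^{1-\alpha/2})$, and no estimator attains a rate of smaller order in all these models. The failure at $\alpha\ge1$ found in [5] therefore affects every estimator, even when $\alpha=1$.

The proof of (b) imitates small jumps by a volatility that reacts to the Brownian path within each sampling interval. This is related to the mimicking of marginal laws in [7]. It reverses the construction of [12], where reacting jumps imitate extra variance. To obtain one fixed model we superpose infinitely many perturbations at random, as is done for individual lower bounds in regression [2].

## Appendix: Technical results and proofs

When proving bounds in probability, we assume by localization that $a$ and $\sigma$ are bounded. The pair $(W,L)$ is a Lévy process relative to the filtration, with independent components. Hence $W$ remains a Brownian motion when $\sigma(L)$ is added to $\mathcal F_0$. We may therefore apply moment bounds for $X^0$, and (2), under a regular conditional law given $L$. This does not require Assumption I.

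**Proof of Lemma 3.1.** Write $L_t=M_t-td+J_t$. Here $M$ is the compensated sum of the jumps of size at most $v$, $J$ is the sum of the larger jumps, and $d=\int_{v<|x|\le1}x\,\nu(dx)$. Let $N_i$ count the jumps of $J$ in $(t_{i-1},t_i]$. Put $m_i=\Delta_iM$ and $z_i=x_i+m_i-hd$, so that $\Delta_iX=z_i+\Delta_iJ$. Below, $\eta^2$, $\bar\nu$ and $Q$ are evaluated at $v$.

The Cauchy–Schwarz inequality gives $d^2\le C\bar\nu$. Also $h\bar\nu=(h/v^2)v^2\bar\nu\to0$. Thus $h|d|=o(\sqrt h)$.

By Itô's formula, $E(\sum m_i^2-Q)^2=2Th\eta^4=o(h)$. Conditioning on $L$, we get
$$E\Big(\sum_im_i\int_{t_{i-1}}^{t_i}\sigma\,dW\Big)^2\le Ch\eta^2,\qquad E\sum_i\Big|m_i\int_{t_{i-1}}^{t_i}a\,ds\Big|\le C\sqrt{h\eta^2}.$$
Moreover, $hd\sum(x_i+m_i)=hd(X^0_T+M_T)=o_P(\sqrt h)$ and $nh^2d^2\le Ch\bar\nu$. Consequently,
$$\sum m_i^2=Q+o_P(\sqrt h),\qquad \sum z_i^2=RV+Q+O(h\bar\nu)+o_P(\sqrt h).\tag{4}$$
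Since $E[x_i^2\mid L]\le Ch$ and $M$ is independent of $J$,
$$E\sum(x_i^2+z_i^2)N_i\le Ch\bar\nu,\qquad E\sum v^2I_{\{N_i\ge2\}}\le nv^2(h\bar\nu)^2\le Ch\bar\nu.\tag{5}$$
Let $u\ge u_*$. For small $h$ we have $|x_i|+h|d|\le u/2$, so
$$|z_i|>u\quad\Longrightarrow\quad|m_i|>|z_i|/2>u/2\ge|x_i|.\tag{6}$$

(i) If $N_i=0$, then $y_i(u)=z_iI_{\{|z_i|\le u\}}$. For $u\ge4v$, (6) therefore yields
$$\widehat{IV}(u)\ge\sum z_i^2-\sum z_i^2N_i-4\sum m_i^2I_{\{|m_i|>2v\}}.$$
Bennett's inequality gives $P(|m_i|>sv)\le2(eh\eta^2/v^2)^s$ for $s\ge2$. Integrating in $s$, we obtain $E[m_i^2I_{\{|m_i|>2v\}}]\le Ch^2\eta^4/v^2$. Together with (4) and (5), this proves (i).

(ii) Let $u\le v/2$ and write $y_i=y_i(u)$. If $N_i=1$ and $y_i\ne0$, then $|z_i|\ge|\Delta_iJ|-u>u\ge|y_i|$. Hence
$$y_i^2I_{\{N_i\ge1\}}\le z_i^2N_i+v^2I_{\{N_i\ge2\}}.$$
If $N_i=0$, then (6) gives $|y_i^2-z_i^2|\le4m_i^2$ and $(y_i-x_i)^2\le2m_i^2+2h^2d^2$. None of these bounds depends on $u$. Summing them and using (4) and (5) proves (ii). ∎

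In the next two lemmas, $\rho$ is a rate, $v_h$ is regularly varying with positive index, $v_h^2/h\to\infty$, and
$$g(h)=\int_{|x|\le v_h}\big(1\wedge x^2/\rho_h\big)\nu(dx).$$
If $v_h$ is a constant multiple of $w_h$, then $g(h)=\eta^2(v_h)/\rho_h$ for small $h$.

**Lemma A.1.** (i) *Whether $\limsup g$ is zero, finite or infinite does not change if $v_h$ is multiplied by a positive constant, or if $n$ is restricted to powers of 2.*

(ii) *With $h_k=T2^{-k}$, we have*
$$h_k\bar\nu(v_{h_k})/\rho_{h_k}=o\big(1+\max_{j\le k}g(h_j)\big).$$
*If $g$ is bounded, then $h\bar\nu(v_h)=o(\rho_h)$.*

**Proof.** Fix $K>0$. By regular variation, for each small $h$ there is a dyadic step $h'\in[h,Ch]$ with $v_{h'}\ge Kv_h$ and $\rho_{h'}\asymp\rho_h$. This proves (i).

For (ii), let the subscript $j$ denote evaluation at $h_j$. Then
$$\nu(v_{j+1}<|x|\le v_j)\le g_j\Big(1+\frac{\rho_j}{v_{j+1}^2}\Big)=g_j\frac{\rho_j}{h_j}\Big(\frac{h_j}{\rho_j}+\frac{h_j}{v_{j+1}^2}\Big).$$
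The last bracket tends to zero. The ratio of successive terms $\rho_j/h_j$ tends to $2^{1-\gamma}>1$. Summing over $j<k$ gives the first claim. For the second, compare $h$ with a dyadic step $h''\in[h/C,h]$ such that $v_{h''}\le v_h$. ∎

**Lemma A.2.** *Let $u$ be a possibly random level with $P(u\ge u_*\vee4v_h)\to1$.*

(i) *If $\limsup g=\infty$, then $(\widehat{IV}(u)-IV)/\rho_h\to+\infty$ in probability along a subsequence.*

(ii) *If $\rho_h=\sqrt h$ and $\limsup g>0$, then $\limsup P(\widehat{IV}(u)>IV)>1/2$.*

**Proof.** We choose a subsequence of dyadic steps. If $g$ is unbounded, take the steps at which $g(h_k)$ attains a new maximum. Otherwise take steps along which $g\to c\in(0,\infty)$.

In both cases, Lemma A.1 gives $h\bar\nu(v)=o(\rho g)$. Also $\eta^2(v)\le(\rho\vee v^2)g$, so $h\eta^4(v)/v^2=o(\rho g)$. Lemma 3.1(i) now yields
$$\frac{\widehat{IV}(u)-RV}{\rho}\ge Q'-o_P(g),\qquad Q'=\sum_{s\le T}\Big(1\wedge\frac{(\Delta L_s)^2}\rho\Big)I_{\{|\Delta L_s|\le v\}}.\tag{7}$$
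The variable $Q'$ has mean $Tg$ and variance at most $Tg$. If $g\to\infty$, then $Q'/g\to T$ in probability, and both claims follow from (2).

Suppose now that $g\to c$ and $\rho=\sqrt h$. By the Paley–Zygmund inequality, the events $E_h=\{Q'>Tc/2\}\in\sigma(L)$ have probability bounded away from zero. By (7), and since the limit of $Z_h$ is symmetric and has no atom,
$$P(\widehat{IV}(u)>IV)\ge\tfrac12+P\big(E_h\cap\{-Tc/4<Z_h\le0\}\big)-o(1).$$
Applying (2) conditionally on $L$ shows that $P(-Tc/4<Z_h\le0\mid L)$ converges to an a.s. positive variable. The last probability in the display is therefore bounded away from zero. ∎

**Proof of Theorem 3.2.** Conditions (c) and (d) are equivalent because
$$Ee^{-Q(u_h)/\sqrt h}=\exp\Big(-T\int_{|x|\le u_h}\big(1-e^{-x^2/\sqrt h}\big)\nu(dx)\Big).$$
By (3), $P(u_h\ge u_*)\to1$.

Assume (d), and take $v=2u_h$ and $\rho_h=\sqrt h$. Lemma A.1 gives $Q(v)=o_P(\sqrt h)$ and $h\bar\nu(v)=o(\sqrt h)$. By Lemma 3.1(ii),
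$$\widehat{IV}(u_h)-RV=o_P(\sqrt h),\qquad \sum(y_i-x_i)^4\le\Big(\sum(y_i-x_i)^2\Big)^2=o_P(h).\tag{8}$$
Minkowski's inequality and (2) give $\widehat{IQ}(u_h)\to IQ$ in probability, and (b) follows.

Clearly (b) implies (a). If (d) fails, Lemmas A.1(i) and A.2(ii) with $v=u_h/4$ give $\limsup P(U(u_h)>0)>1/2$. Hence (a) fails. ∎

**Proof of Proposition 3.4.** Let $\xi_i=h^{-3/4}y_i(h^{3/8})^2\in[0,1]$. Then $E[\xi_i\mid\mathcal F_{t_{i-1}}]\le Ch^{1/4}$. Since $e^{\xi_i}\le1+2\xi_i$, a sum of $k$ consecutive $\xi_i$ exceeds $(2C+1)kh^{1/4}$ with probability at most $\exp(-kh^{1/4})$. A union bound gives $\widehat\Sigma=O_P(1)$.

Lemma 3.1(ii) with $v=2h^{3/8}$ gives $\sum(y_i(h^{3/8})-x_i)^2\to0$ in probability. Hence, for fixed $s<t$,
$$(t-s+o(1))\,\widehat\Sigma\ge\sum_{s<t_i\le t}y_i(h^{3/8})^2\xrightarrow{P}\int_s^t\sigma_r^2\,dr.$$
By right-continuity, $\Sigma$ is the supremum of the averages of $\sigma^2$ over rational intervals. Thus $P(\widehat\Sigma\ge\Sigma-1/4)\to1$, and (3) gives $P(\hat u\ge2u_*)\to1$.

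Finally, suppose $\alpha<2$. On $\{\widehat K\le K\}$, apply Lemma 3.1(ii) with $v=2Kw_h$. It gives $\sum(y_i(\hat u)-x_i)^2=O_P(h^c)$ for some $c>0$. With probability tending to one, each $|y_i(\hat u)-x_i|$ is at most $2\hat u$. So the sum of fourth powers is $o_P(h)$, and we conclude from (2). ∎

**Proof of Theorem 3.5.** By Proposition 3.4, for sufficiency we may work on $\{\widehat K\le K\}$ and apply Lemma 3.1(ii) with $v=2Kw_h$. If $\Lambda_\rho(\nu)<\infty$, Lemma A.1 gives $Q(v)=O_P(\rho_h)$ and $R_h=o_P(\rho_h)$. If $\Lambda(\nu)=0$, both are $o_P(\sqrt h)$, so (8) holds for $\hat u$. With (2), this proves sufficiency in (a) and (b). Necessity follows from Lemma A.2 with $v=w_h$. ∎

**Proof of Theorem 4.1.** Fix $q\in(\alpha\vee1,2)$, so that $|\psi(z)|\le C(1+|z|^q)$. A difference of order $2p$ annihilates polynomials of degree below $2p$. It follows that
$$\sum_{j=1}^pc_jj^{2l}=I_{\{l=1\}}\quad(1\le l\le p).\tag{9}$$
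Also $|c_j|\le2/j^2$.

Let $\hat\phi^0$ and $\widetilde{IV}^0$ be computed from $X^0$ instead of $X$, and put $R=1/(\sqrt h\log n)$. By (3), with probability tending to one, $|\hat\phi^0-1|\le1/2$ on the complex disc $|z|\le R$. On this event,
$$\log\hat\phi^0(z)=\sum_{l\ge1}\beta_l(iz)^l,$$
with real coefficients satisfying $|\beta_l|\le R^{-l}$ and $2n\beta_2=RV-(X^0_T)^2/n$.

For real $z$, only even powers enter $\log|\hat\phi^0(z)|$. By (9), the powers $4,\dots,2p$ cancel in $\widetilde{IV}^0$. Since $p\lambda/R\le2/\log n$, the higher powers contribute $O(n\lambda^{-2}(2/\log n)^{2p})=o(h)$. Hence $\widetilde{IV}^0=RV+O_P(h)$.

Now put $e_j=\hat\phi(j\lambda)-e^{h\psi(j\lambda)}\hat\phi^0(j\lambda)$. Conditioning on $X^0$ and using Assumption I, we get
$$E|e_j|^2=n^{-1}\big(1-|e^{h\psi(j\lambda)}|^2\big)\le Ch^2(j\lambda)^q.$$
Thus $\max_{j\le p}|e_j|\to0$ in probability. Also $|e^{h\psi(j\lambda)}\hat\phi^0(j\lambda)|\ge1/3$ for all $j\le p$, with probability tending to one. On an event whose probability tends to one, we therefore have
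$$|\widetilde{IV}-\widetilde{IV}^0-b_h(\nu)|\le\frac{Cn}{\lambda^2}\sum_j\frac{|e_j|}{j^2}=O_P(\lambda^{q/2-2})=o_P(\sqrt h).$$
The result follows from (2) and Proposition 3.4. ∎

**Proof of Theorem 4.2(a).** We bound $S_n^*-RV$, whose law depends only on that of $(X^0,L)$. We may thus assume that $L=L^0+L'$, where $X^0,L^0,L'$ are independent and $L^0,L'$ have Lévy measures $\nu_0$ and $\nu-\nu_0\le\mu$. Let $X'=X-L^0$, and let $\widehat{IV}'$ be its threshold estimator.

Fix an integer $K\ge20$, and put $\tau=K\sqrt{\log n}$ and $\xi=L^0_h/\sqrt h$. For some $q<2$,
$$|h\psi_0(z/\sqrt h)|\le Ch^{1-q/2}(1+z^2).$$
It follows that $\mathcal K$ and $\mathcal K'$ are uniformly bounded for small $h$, so that $\|F_\tau\|_\infty+\|F_\tau'\|_\infty\le C\tau^3$. It also follows that
$$E[\xi^2\wedge1]\le C\int_0^1(1-E\cos z\xi)\,dz\le Ch^{1-q/2}.$$
By Fourier inversion, $x\mapsto E\mathcal K(x+\xi)$ is the standard normal density. Hence
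$$EF_\tau(x+\xi)=f(x):=E\big[((x+\mathcal N)^2-1)I_{\{|x+\mathcal N|\le\tau\}}\big],$$
and $\operatorname{Var}F_\tau(x+\xi)\le C\tau^6h^{1-q/2}\to0$ uniformly in $x$. Conditioning on $X'$, we obtain
$$h\sum_iF_\tau(\Delta_iX/\sqrt h)-h\sum_if(\Delta_iX'/\sqrt h)=o_P(\sqrt h).\tag{10}$$

For large $n$, Gaussian tail bounds give $|f(x)-x^2|\le n^{-2}$ for $|x|\le\tau/2$, and $|f(x)|\le n^{-2}$ for $|x|>2\tau$. In between, $|f(x)|\le\tau^2\le4x^2$. With $u=Kw_h$, therefore,
$$\Big|h\sum_if(\Delta_iX'/\sqrt h)-\widehat{IV}'(u/2)\Big|\le4\big(\widehat{IV}'(2u)-\widehat{IV}'(u/2)\big)+Tn^{-2}.\tag{11}$$
Since $\widehat K$ is integer-valued and tight, we may substitute it for $K$ in (10) and (11).

On $\{\widehat K\le K_0\}$, apply Lemma 3.1(ii) to $X'$ with $v=4K_0w_h$. As in Theorem 3.5, both $\widehat{IV}'(\hat u/2)-RV$ and $\widehat{IV}'(2\hat u)-RV$ are $o_P(\sqrt h)$ if $\Lambda(\mu)=0$, and $O_P(\rho_h)$ if $\Lambda_\rho(\mu)<\infty$. The same then holds for $S_n^*-RV$. If $\Lambda(\mu)=0$, then $\nu$ has BG index below 2. We conclude from (2) and Proposition 3.4. ∎

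For part (b), fix $H<\gamma_2<\gamma_1<\gamma$, an integer $D\ge2/\gamma_2$, and $\delta>0$ such that $2D\delta\le1$ and $4\delta<\gamma_1-\gamma_2$. The next lemma treats one normalized increment.

**Lemma A.3.** *Let $\Pi$ be a finite measure on $\{0<|x|\le\delta\sqrt{\log n}\}$ with $0<m:=\int x^2\Pi(dx)\le n^{-\gamma_1}$, and let $\kappa=n^{-\gamma_2}$. Take independent variables $G,G'\sim N(0,1/2)$, $G''\sim N(0,1)$, $\Upsilon$ uniform on $(0,1)$, and $\xi$ centered compound Poisson with Lévy measure $\Pi$.*

*For large $n$, uniformly in $\Pi$, there are variables $V^0=V^0(G,\Upsilon)$ and $V^1=V^1(\Upsilon)$ with values in $\{0,\kappa,\dots,D\kappa\}$ such that:*

(i) *the laws of $G+G'+\sqrt{V^0}G''$ and $G+G'+\sqrt{V^1}G''+\xi$ are within $Cn^{-2}$ in total variation;*

(ii) *$EV^0-EV^1=m(1+O(n^{-2}))$;*

(iii) *almost surely, $V^0(\cdot,\Upsilon)$ is constant in a neighbourhood of $G$.*

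**Proof.** Let $\zeta$ be the product of two independent variables with laws $x^2\Pi(dx)/m$ and $2(1-s)ds$ on $[0,1]$. By Taylor's formula, the generator associated with $\xi$ is
$$\mathcal Af(x)=\tfrac m2Ef''(x+\zeta).$$
Let $\zeta_j$ be a sum of $j$ independent copies of $\zeta$, independent of the other variables, and put $\ell_j(x)=E\exp(2x\zeta_j-\zeta_j^2)$. Then $Ef(G+\zeta_j)=E[\ell_j(G)f(G)]$ for bounded $f$.

Put $\tilde\ell_0=1$, and $\tilde\ell_j(x)=\ell_j(x)I_{\{|x|\le2\sqrt{\log n}\}}$ for $1\le j\le D$. Since $|\zeta_j|\le j\delta\sqrt{\log n}$,
$$\tilde\ell_j\le n^{4j\delta},\qquad 0\le E(\ell_j-\tilde\ell_j)(G)\le P\big(|G|>\tfrac32\sqrt{\log n}\big)\le2n^{-2}.\tag{12}$$

Let $V^1$ be uniform on $\{0,\kappa,\dots,D\kappa\}$. Define weights $\pi_b(x)$ by requiring that
$$\sum_{b=0}^D\pi_b(x)\mathcal P(b\kappa)=\sum_{j=0}^D\frac{m^j}{j!}\tilde\ell_j(x)\,E\mathcal P^{(j)}(V^1)\tag{13}$$
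for all polynomials $\mathcal P$ of degree at most $D$. Taking $\mathcal P=1$ shows that the weights sum to one. The Lagrange basis polynomials have $j$th derivatives of order $\kappa^{-j}$ on $[0,D\kappa]$, so
$$\pi_b(x)=\frac1{D+1}+O(n^{4\delta+\gamma_2-\gamma_1})>0$$
for large $n$, uniformly in $x$.

Let $V^0(x,\cdot)$ be the quantile function of the law giving mass $\pi_b(x)$ to $b\kappa$. The weights are continuous except at $x=\pm2\sqrt{\log n}$, which gives (iii). Taking $\mathcal P(s)=s$ in (13) and using (12) gives (ii).

For (i), let $f$ be measurable with $|f|\le1$, and put $\Phi(x,s)=Ef(x+\sqrt{1/2+s}\,G'')$. For $s\ge0$, each derivative of $\Phi$ is bounded uniformly in $f$, and $\partial_s\Phi=\frac12\partial_x^2\Phi$. Thus
$$\mathcal A^j\Phi(x,s)=m^jE\partial_s^j\Phi(x+\zeta_j,s).$$
Iterating Dynkin's formula $D+1$ times leaves a remainder $O(m^{D+1})$. Using (12), we get
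$$E\Phi(G+\xi,V^1)=\sum_{j=0}^D\frac{m^j}{j!}E\big[\tilde\ell_j(G)\,\partial_s^j\Phi(G,V^1)\big]+O(n^{-2}).$$
Replace $\Phi(x,\cdot)$ by its Taylor polynomial $\mathcal P_x$ of degree $D$ at zero. Since $m\le\kappa$ and $E\tilde\ell_j(G)\le1$, the error is $O(\kappa^{D+1})=O(n^{-2})$. By (13), the sum becomes $E\mathcal P_G(V^0)$, which equals $E\Phi(G,V^0)+O(n^{-2})$. This proves (i). ∎

**Proof of Theorem 4.2(b).**

*Step 1: the models.* If $\Lambda_\rho(\mu)=\infty$, put $A_k=k$. Otherwise put $A_k=A$, a sufficiently small positive constant. By Lemma A.1(i), we can choose powers of two $n_1<n_2<\cdots$, with steps now denoted $h_k=T/n_k$, and finite measures $\mu_k\le\mu$ carried by disjoint sets $\{\varepsilon_k<|x|\le\delta w_{h_k}\}\subset[-1,1]$, such that
$$m_k:=\int x^2\mu_k(dx)=A_k\rho_{h_k}\le n_k^{-\gamma_1}.$$
To do so, restrict $\mu$ to such a set and multiply it by a constant at most one. Given the earlier choices, each $n_k$ can be taken arbitrarily large.

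Take the following objects, all independent:

- Brownian motions $B,B',B^1,B^2,\dots$;
- uniform variables $\Upsilon_{k,i}$, which we include in $\mathcal F_0$;
- a Lévy process $L^0$ with exponent $\psi_0$;
- centered compound Poisson processes $L^k$ with Lévy measures $\mu_k$.

Apply Lemma A.3 with $n=n_k$ and $\xi=L^k_{h_k}/\sqrt{h_k}$, for which $m=m_k$. This gives $\kappa_k$ and functions $V_k^0,V_k^1$. For $1\le i\le n_k$, set
$$G_{k,i}=\frac{B_{(i-1/2)h_k}-B_{(i-1)h_k}}{\sqrt{h_k}},\qquad V^0_{k,i}=V^0_k(G_{k,i},\Upsilon_{k,i}),\qquad V^1_{k,i}=V^1_k(\Upsilon_{k,i}).$$
Fix a Lipschitz function $\chi\ge0$ that vanishes outside $(1/2,1)$ and has integral one. For $e\in\{0,1\}$, define
$$s^{k,e}_t=\sum_iV^e_{k,i}\,\chi(t/h_k-i+1),\qquad Y^{k,e}_t=\int_0^t\sqrt{s_r^{k,e}}\,dB^k_r+eL^k_t.$$
The processes $s^{k,e}$ are adapted. For different $k$, the $Y^{k,e}$ are orthogonal martingales, and $E(Y_T^{k,e})^2\le C\kappa_k$. For $\theta\in\{0,1\}^{\mathbb N}$, put
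$$X^\theta=B+B'+L^0+\sum_kY^{k,\theta_k}.$$
By Lévy's characterization of Brownian motion, this is a model in $\mathcal M(\nu_0,\nu_1)$ with
$$a=0,\qquad \sigma^2=2+\sum_ks^{k,\theta_k},\qquad \nu=\nu_0+\sum_k\theta_k\mu_k.$$
The $H$-Hölder norm of $s^{k,e}$ is at most $Cn_k^{H-\gamma_2}$, which is summable. So $\sigma$ has the stated regularity.

We choose each $n_k$ large enough to meet two further requirements:

- (R1) $\kappa_k\le h_{k-1}^2$ for $k\ge2$. Hence $\sum_{j>k}\kappa_j\le Ch_k^2$.
- (R2) For $e=0,1$, with probability at least $1-1/k$, no $V^0_{j,i}$ with $j<k$ changes when $B$ is replaced by $B+Y^{k,e}$ in the definition of $G_{j,i}$.

Requirement (R2) can be met by Lemma A.3(iii). It involves finitely many variables, and $Y^{k,e}\to0$ in $L^2$ as $n_k\to\infty$.

*Step 2: changing one coordinate.* Let $\mathcal E^\theta_k=(S_{n_k}-IV)/\rho_{h_k}$ in the model $X^\theta$. Let $\theta^0$ and $\theta^1$ agree except at coordinate $k$, where they equal 0 and 1 respectively. We claim that
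$$Ef(\mathcal E_k^{\theta^0})-Ef(\mathcal E_k^{\theta^1}-TA_k)\to0,\tag{14}$$
uniformly in the other coordinates and in 1-Lipschitz functions $f$ with $|f|\le2$.

Put $\mathcal I_k=2T+\sum_{j<k}h_j\sum_iV_{j,i}^{\theta_j}$. For fixed $e$, the $V^e_{k,i}$ are i.i.d. and bounded by $D\kappa_k$. With (R1), this gives
$$IV=\mathcal I_k+T\,EV^{\theta_k}_{k,1}+o_P(\sqrt{h_k}),$$
uniformly in $\theta$. By Lemma A.3(ii), it now suffices to show that the joint laws of $\mathcal I_k$ and the $n_k$ observed increments under $\theta^0$ and $\theta^1$ are within $o(1)$ in total variation.

First delete the terms $j>k$ from $X^\theta$. Conditionally on all the independent objects above except $B'$, the increments are Gaussian with covariance $h_k$ times the identity. The deletion shifts their mean by a vector $z$ with $E|z|^2\le Ch_k^2$, by (R1). It therefore changes the joint law by at most $E|z|/\sqrt{h_k}=O(\sqrt{h_k})$.

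For $j<k$, the grid of step $h_j/2$ is contained in the grid of step $h_k$. By (R2), outside an event of probability at most $1/k$, the remaining increments and $\mathcal I_k$ are given by a single function, the same for $e=0$ and $e=1$, of two independent objects:

- the $n_k$ increments of $B+Y^{k,e}$;
- the collection $\big(B',L^0,(B^j,L^j,\Upsilon_{j,\cdot})_{j<k}\big)$.

The increments of $B+Y^{k,e}$, divided by $\sqrt{h_k}$, are i.i.d. with the laws in Lemma A.3(i). Their joint laws for $e=0$ and $e=1$ are thus within $C/n_k$. The total variation distance in question is at most $O(\sqrt{h_k})+2/k+C/n_k$, which proves (14).

*Step 3: choosing one model.* Give $\{0,1\}^{\mathbb N}$ the fair coin-tossing measure, and let $\iota_k$ flip coordinate $k$. The Gaussian shift bound in Step 2 also shows that $\theta\mapsto Ef(\mathcal E_k^\theta)$ is continuous, hence measurable.

Suppose that $A_k=k$, and take $f_k(x)=1\wedge(|x|-Tk/4)^+$. For large $k$ we have $f_k(x)+f_k(x-Tk)\ge1$. So (14) gives
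$$\int Ef_k(\mathcal E_k^\theta)\,d\theta\ge\tfrac12-o(1).$$
If $(\mathcal E_k^\theta)_k$ were tight for every $\theta$, this integral would tend to zero by dominated convergence. Tightness therefore fails for some $\theta$.

Finally, suppose that $A_k=A$ and that $\mathcal E_k^\theta$ converges in law for every $\theta$. Define
$$\Psi_k(\theta)=E\arctan\mathcal E_k^\theta,\qquad \Gamma_k(\theta)=\Psi_k(\theta)-E\arctan(\mathcal E_k^\theta-TA).$$
Then $\Psi_k\to\Psi$ and $\Gamma_k\to\Gamma$, pointwise and in $L^1(d\theta)$, with $\Gamma>0$ everywhere.

Approximating $\Psi$ by functions of finitely many coordinates shows that $\|\Psi-\Psi\circ\iota_k\|_1\to0$. Hence $\|\Psi_k-\Psi_k\circ\iota_k\|_1\to0$. On the other hand, (14) gives
$$\|\Psi_k-\Psi_k\circ\iota_k\|_1\ge\int_{\{\theta_k=1\}}\Gamma_k\,d\theta-o(1)\longrightarrow\frac12\int\Gamma\,d\theta>0.$$
This contradiction completes the proof. ∎
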